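\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\D{\mathbb{D}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\Fc{\mathcal{F}}
\def\Hc{\mathcal{H}}
\def\Lc{\mathcal{L}}
\def\Tc{\mathcal{T}}
\def\Uc{\mathcal{U}}
\def\eps{\varepsilon}
\def\trans{^{\scriptscriptstyle\top}}

\begin{document}

\title{A Short Proof of the Backward SDE Representation for
HJB Equations with Non Dominated Controlled Intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choukroun and Cosso proved a nonlinear Feynman--Kac formula for
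Hamilton--Jacobi--Bellman integro-differential equations whose L\'evy measure
depends on the control and need not be dominated. The formula involves the minimal
solution to a backward SDE with jumps and partially constrained diffusive part.
We give a short, self-contained proof of their theorem. The minimal solution is
obtained explicitly, by iterating over dyadic partitions a supremum of linear
expectations with constant Girsanov drifts. The proof uses no penalization, no
auxiliary partial differential equation and no comparison principle for viscosity
solutions. It needs fewer assumptions, and it shows in addition that the value
function is continuous and does not depend on the randomizing variable anywhere.
\end{abstract}

\noindent{\bf 2010 Math Subject Classification:} 60H10, 60H30, 60G57, 93E20, 49L25.

\section{Introduction}

Kharroubi and Pham \cite{KP} showed that Hamilton--Jacobi--Bellman (HJB) equations
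can be represented by constrained backward stochastic differential equations
(BSDEs), once the control is replaced by an exogenous noise. Choukroun and Cosso
\cite{CC} extended this representation to the equation
\begin{equation}\label{HJB}
-\partial_t u-\sup_{\alpha\in A}\big(\Lc^\alpha u+f(x,\alpha)\big)=0
\quad\text{on }[0,T)\times\R^d,\qquad u(T,\cdot)=g,
\end{equation}
where $A\subset\R^q$ is compact and
\begin{align*}
\Lc^\alpha u(t,x)={}&b(x,\alpha)\cdot D_xu(t,x)
+\tfrac12\mathrm{tr}\big(\sigma\sigma\trans(x,\alpha)D_x^2u(t,x)\big)\\
&+\int_E\big(u(t,x+\beta(x,\alpha,e))-u(t,x)-\beta(x,\alpha,e)\cdot D_xu(t,x)\big)
\lambda(\alpha,de).
\end{align*}
Here $\sigma$ may be degenerate and the measures $\lambda(\alpha,\cdot)$ may be
mutually singular. They replace the control by $I_s=h(a+B_s-B_t)$, where $B$ is an
additional Brownian motion and $h$ maps $\R^q$ onto $A$. They then consider the
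minimal solution $Y^{t,x,a}$ to a BSDE whose $dB$-integrand is required to vanish.
Their main result, Theorem 4.1 in \cite{CC}, states that $v(t,x,a):=Y_t^{t,x,a}$
does not depend on $a$ in the interior of $A$ and is a viscosity solution to
\eqref{HJB}.

The proof in \cite{CC} goes through a sequence of penalized BSDEs. It requires
uniform estimates and a monotone limit theorem for these equations, and the
viscosity property of the associated semilinear equations in $(t,x,a)$. A
comparison principle for the latter gives continuity. Relaxed limits are then
taken twice, first to remove $a$ and then to reach \eqref{HJB}. A second route to
formulas of this kind, surveyed in \cite{F}, identifies the minimal solution, again
built by penalization, with the value of a control problem, and then derives a
dynamic programming principle. It is carried out in \cite{BCC} for jump-diffusions
whose L\'evy measure is not controlled. For non dominated controlled intensities we
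know of no proof other than that of \cite{CC}.

In this paper we write down the answer first and then verify it. Let
$J^\nu_{t,s}\varphi(x,a)$ be the expected gain on $[t,s]$, with terminal reward
$\varphi$, when $B$ is given the \emph{constant} drift $\nu$. We iterate the operator
\[
S_{t,s}\varphi(x)=\sup_{a\in\R^q,\ \nu\in\Q^q}J^\nu_{t,s}\varphi(x,a)
\]
over dyadic partitions, starting from $g$. The iterates increase to a function
$w(t,x)$ in which $a$ does not appear. Three observations finish the proof.
\begin{itemize}
\item The process $w(s,X_s)+\int_t^sf\,dr$ is a supermartingale for every constant
drift. This already forces its $dB$-integrand to vanish, so $w(s,X_s)$ solves the
constrained BSDE.
\item A large drift acting for a short time gives $B$ a Gaussian law with any
prescribed mean, while $X$ hardly moves. So the supremum over $a$ costs nothing,
and every solution dominates $w(s,X_s)$.
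\item Classical supersolutions dominate each iterate. One explicit barrier then
gives the finiteness of $w$, its continuity in time and its subsolution property.
The supersolution property follows from It\^o's formula.
\end{itemize}
Paths driven by different intensities are never compared. This is why the lack of
domination causes no difficulty.

Several of these ideas have earlier sources. Iterating a supremum of linear
semigroups is due to Nisio \cite{N}; see Nendel and R\"ockner \cite{NR} for a general
treatment, including the viscosity property. The closest scheme to ours is the
discretely constrained BSDE of Kharroubi, Langren\'e and Pham \cite{KLP}, which
maximizes over the randomizing variable at grid times. There the Feynman--Kac
formula of \cite{KP} and a comparison principle are inputs to the convergence proof.
Applying the Doob--Meyer decomposition to a process that is a supermartingale under
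a whole family of measures goes back to El Karoui and Quenez \cite{EQ}, and to
Cvitani\'c, Karatzas and Soner \cite{CKS} for constrained BSDEs. Large drifts on
short intervals underlie the face-lifting argument of Bouchard, Elie and Moreau
\cite{BEM}. The disappearance of an unhedgeable factor is known in
super-replication from Cvitani\'c, Pham and Touzi \cite{CPT}. Our contribution is to
combine these devices, with constant drifts only, into a direct proof. No result of
\cite{CC} is used in it, and the existence of the minimal solution is proved along
the way. Uniqueness of viscosity solutions to \eqref{HJB} is a separate theorem in
the appendix of \cite{CC}, which we neither use nor reprove.

Section \ref{S2} introduces the forward process and the operators $J^\nu$.
Section \ref{S3} constructs $w$ and identifies the minimal solution.
Section \ref{S4} states the main theorem and completes its proof. The appendices
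prove two standard facts in the form needed here: martingale representation and the
Markov property.

\section{Notations and preliminaries}\label{S2}

Fix $T>0$, a compact set $A\subset\R^q$, a continuous surjection $h\colon\R^q\to A$,
a Borel set $E\subset\R^k\setminus\{0\}$ and a transition kernel $\lambda$ from
$\R^q$ to $E$. The coefficients $b,\sigma,\beta,f,g$ are measurable, with values in
$\R^d$, $\R^{d\times d}$, $\R^d$, $\R$, $\R$. We write $C$ for constants depending only
on these data. The following assumptions, taken from \cite{CC}, are in force throughout.

\medskip
\noindent{\bf (HFC)} The functions $b$ and $\sigma$ are Lipschitz in $(x,\alpha)$,
we have $\sup_{\alpha\in A}\int_E(1\wedge|e|^2)\lambda(\alpha,de)<\infty$, and
\begin{align*}
|\beta(x,\alpha,e)|&\le C(1+|x|)(1\wedge|e|),\\
|\beta(x,\alpha,e)-\beta(x',\alpha',e)|&\le C(|x-x'|+|\alpha-\alpha'|)(1\wedge|e|).
\end{align*}
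{\bf (HBC)} For a continuous, nondecreasing, subadditive $\rho$ with $\rho(0)=0$,
\[
|f(x,\alpha)-f(x',\alpha')|+|g(x)-g(x')|\le\rho(|x-x'|+|\alpha-\alpha'|).
\]
We may and do take $\rho$ concave. Indeed, the concave function
$\delta\mapsto\inf_{\eta>0}\rho(\eta)(1+\delta/\eta)$ lies between $\rho$ and $2\rho$.

\medskip
Let $\Omega$ be the canonical space of triples $(W,B,\pi)$. Here $W$ and $B$ are
continuous paths on $[0,T]$, with values in $\R^d$ and $\R^q$, and $\pi$ is a counting
measure on $(0,T]\times E$ that is finite on $\{|e|>\eta\}$ for each $\eta>0$. Given
$(t,a)\in[0,T]\times\R^q$, put
\[
R_s=a+B_{s\vee t}-B_t,\qquad I_s=h(R_s),\qquad 0\le s\le T.
\]
Under $\P^{t,a}$, the processes $W$ and $B$ are independent Brownian motions and,
given $(W,B)$, the measure $\pi$ is Poisson with intensity $\lambda(I_s,de)ds$; see
\cite[Chapter 12]{K} for such Cox measures. Let $(\Fc^0_s)$ be the filtration
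generated by $(W,B,\pi)$, and $\F=(\Fc_s)$ its usual augmentation. The conditional law
of $\pi$ on $(0,s]\times E$ involves $(W,B)$ only up to time $s$. Hence $(W,B)$ is an
$\F$-Brownian motion. The $\F$-compensator of $\pi$ is $\lambda(I_s,de)ds$, and we set
$\tilde\pi=\pi-\lambda(I_s,de)ds$.

\begin{Remark}
In \cite{CC} the same conditionally Poisson measure is realized on the space of marked
point processes. The two models agree when that process does not explode, for instance
when $\sup_{\alpha\in A}\lambda(\alpha,E)<\infty$. We use counting measures because
{\bf (HFC)} allows infinite activity, and then the atoms of $\pi$ cannot be listed in
increasing order of time. In this way the compensator is always $\lambda(I_s,de)ds$,
as the backward equation and \eqref{HJB} require.
\end{Remark}

For $\nu\in\R^q$, define the equivalent measure
\[
\P^{t,a,\nu}=\Lambda_T^\nu\,\P^{t,a},\qquad
\Lambda^\nu_s=\exp\big(\nu\cdot(B_s-B_t)-\tfrac12|\nu|^2(s-t)\big).
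\]
The density depends on $B$ alone. So $B$ acquires the drift $\nu$ on $[t,T]$, while $W$
remains a Brownian motion independent of $B$, and the conditional law of $\pi$ does not
change. In particular, stochastic integrals against $W$ and $\tilde\pi$ do not change.
The forward equation on $[t,T]$ is
\begin{equation}\label{X}
X_s=x+\int_t^sb(X_r,I_r)dr+\int_t^s\sigma(X_r,I_r)dW_r
+\int_t^s\!\!\int_E\beta(X_{r-},I_r,e)\tilde\pi(dr,de).
\end{equation}
Its coefficients are Lipschitz in $x$ and of linear growth, uniformly in the value of
$I_r$; for $\beta$ this is meant in the norm of $L^2(\lambda(I_r,\cdot))$. Picard
iteration therefore gives a unique solution $X=X^{t,x,a}$. There are constants $C$ and
$\kappa\ge0$, independent of $a$ and $\nu$, such that
\begin{align}
\E^{t,a,\nu}\Big[\sup_{t\le r\le s}|X_r-x|^2\Big]&\le C(1+|x|^2)(s-t),\label{est1}\\
\E^{t,a,\nu}\big[|X_s^{t,x,a}-X_s^{t,x',a}|^2\big]&\le e^{2\kappa(s-t)}|x-x'|^2.\label{est2}
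\end{align}
These are the usual estimates. The first follows from Doob's inequality, the second from
It\^o's formula for the squared difference, each combined with Gronwall's lemma. We
abbreviate $f_r=f(X_r,I_r)$.

Let $\Tc$ be the set of $\phi\in C^{1,2}([0,T]\times\R^d)$ such that $D_x^2\phi$ is
bounded and $\partial_t\phi$ has at most quadratic growth. Write
\[
\Hc^\alpha\phi=\partial_t\phi+\Lc^\alpha\phi+f(\cdot,\alpha),\qquad
\Hc\phi=\sup_{\alpha\in A}\Hc^\alpha\phi .
\]
For $\phi\in\Tc$, the functions $\phi$ and $\Hc^\alpha\phi$ have at most quadratic
growth, uniformly in $\alpha\in A$. The local martingale in It\^o's formula is thus
dominated by a multiple of $1+\sup_r|X_r|^2$, and so
\begin{equation}\label{Ito}
\E^{t,a,\nu}\Big[\int_t^sf_r\,dr+\phi(s,X_s)\Big]
=\phi(t,x)+\E^{t,a,\nu}\Big[\int_t^s\Hc^{I_r}\phi(r,X_r)\,dr\Big].
\end{equation}

Finally, set $m_s(\delta)=(1+T-s)\,\rho(e^{\kappa(T-s)}\delta)$. Let $\Uc_s$ be the set of
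Borel functions $\varphi$ on $\R^d\times\R^q$ such that $\varphi(0,\cdot)$ is bounded and
\[
|\varphi(x,a)-\varphi(x',a)|\le m_s(|x-x'|)\qquad\text{for all }x,x',a.
\]
Functions of $x$ alone are allowed; for example $g\in\Uc_T$. For $t\le s$ and
$\varphi\in\Uc_s$, define
\[
J^\nu_{t,s}\varphi(x,a)=\E^{t,a,\nu}\Big[\int_t^sf_r\,dr+\varphi(X_s,R_s)\Big].
\]
Let $\Gamma_\delta\varphi(x,z)$ be the mean of $\varphi(x,\cdot)$ under the Gaussian law
with mean $z$ and covariance $\delta\,\mathrm{Id}$.

\begin{Lemma}\label{LJ}
Let $t\le r\le s$, $\nu\in\R^q$ and $\varphi\in\Uc_s$. Then
$J^\nu_{t,s}\varphi\in\Uc_t$, and
\begin{gather}
\big|J^\nu_{t,s}\varphi(x,a)-\Gamma_{s-t}\varphi\big(x,a+(s-t)\nu\big)\big|
\le\eps(x,s-t),\label{short}\\
\E^{t,a,\nu}\Big[\int_r^sf_u\,du+\varphi(X_s,R_s)\,\Big|\,\Fc_r\Big]
=J^\nu_{r,s}\varphi(X_r,R_r),\label{Markov}
\end{gather}
where $\eps(x,\delta)=C(1+|x|)\delta+m_0\big(C(1+|x|)\sqrt\delta\,\big)$. In particular,
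$J^\nu_{t,s}=J^\nu_{t,r}J^\nu_{r,s}$.
\end{Lemma}

\begin{proof}
The Markov property \eqref{Markov} and the measurability of $J^\nu_{t,s}\varphi$ are
proved in Appendix \ref{AppB}. The Gaussian term in \eqref{short} equals
$\E^{t,a,\nu}[\varphi(x,R_s)]$. So \eqref{short} follows from \eqref{est1}, the linear
growth of $f$ and Jensen's inequality. It implies that $J^\nu_{t,s}\varphi(0,\cdot)$ is
bounded. Changing $x$ affects neither $R$ nor the probability measure. With
$\delta=|x-x'|$, estimate \eqref{est2} and Jensen's inequality therefore give
\[
|J^\nu_{t,s}\varphi(x,a)-J^\nu_{t,s}\varphi(x',a)|
\le(s-t)\rho(e^{\kappa(s-t)}\delta)+m_s(e^{\kappa(s-t)}\delta)\le m_t(\delta).\qedhere
\]
\end{proof}

\section{BSDE with jumps and partially constrained diffusive part}\label{S3}

Given $(t,x,a)$, we consider on $[t,T]$, under $\P^{t,a}$, the equation
\begin{gather}
Y_s=g(X_T)+\int_s^T\!f_r\,dr+K_T-K_s-\int_s^T\!Z_r\,dW_r-\int_s^T\!V_r\,dB_r
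-\int_s^T\!\!\!\int_EU_r(e)\tilde\pi(dr,de),\label{BSDE}\\
V=0\qquad ds\otimes d\P^{t,a}\text{-a.e.}\label{cons}
\end{gather}
In a \emph{solution} $(Y,Z,V,U,K)$, the process $Y$ is c\`adl\`ag and adapted, $Z,V,U,K$
are predictable, $K$ is c\`adl\`ag and nondecreasing with $K_t=0$, and
\[
\E^{t,a}\Big[\sup_{t\le s\le T}|Y_s|^2+K_T^2
+\int_t^T\Big(|Z_s|^2+|V_s|^2+\int_E|U_s(e)|^2\lambda(I_s,de)\Big)ds\Big]<\infty.
\]
A solution is \emph{minimal} if $Y\le\bar Y$ for the first component $\bar Y$ of every
solution. There is at most one minimal solution. Indeed, minimality determines $Y$. The
uniqueness of the canonical decomposition of a special semimartingale then determines $K$
and the martingale part, and the It\^o isometry determines $(Z,V,U)$.

\subsection{The dyadic scheme}

For $t\le s$ and $\varphi\in\Uc_s$ depending on $x$ only, let
\[
S_{t,s}\varphi(x)=\sup_{a\in\R^q,\ \nu\in\Q^q}J^\nu_{t,s}\varphi(x,a).
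\]
By Lemma \ref{LJ}, this is an element of $\Uc_t$ depending on $x$ only, and
\begin{equation}\label{sub}
|S_{t,s}\varphi(x)-\varphi(x)|\le\eps(x,s-t),\qquad
S_{t,s}\varphi\le S_{t,r}S_{r,s}\varphi\quad(t\le r\le s).
\end{equation}
The operators $S_{t,s}$ are also monotone. Let $\D_n=\{j2^{-n}T:0\le j\le2^n\}$ and
$\D=\bigcup_n\D_n$. Put $w_n(T,\cdot)=g$ and, for $t<T$,
\[
w_n(t,\cdot)=S_{t,t_1}S_{t_1,t_2}\cdots S_{t_{j-1},t_j}\,g,
\]
where $t_1<\dots<t_j=T$ are the points of $\D_n$ in $(t,T]$. By \eqref{sub}, the sequence
$(w_n)$ is nondecreasing. We denote its limit by $w$; for now, $w$ may take the value
$+\infty$. All our upper bounds on $w$ come from the next lemma.

\begin{Lemma}\label{Lup}
Let $t<s$ with $s\in\D$, and let $x\in\R^d$, $c\in\R$, $k\ge0$. Suppose that
$\phi\in\Tc$ satisfies $\phi(s,\cdot)\ge w(s,\cdot)$ and
\[
\Hc\phi(r,y)\le c+k|y-x|^2\qquad\text{on }[t,s]\times\R^d.
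\]
Then $w(t,x)\le\phi(t,x)+c(s-t)+kC_x(s-t)^2$, where $C_x$ depends only on $x$ and the
data, and is locally bounded in $x$.
\end{Lemma}

\begin{proof}
Let $p(y)=1+|y-x|^2$. By {\bf (HFC)}, we have $\Lc^\alpha p\le\theta p$ for all
$\alpha\in A$, with $\theta=C(1+|x|^2)$. Define $\psi\in\Tc$ by
\[
\psi(r,y)=\phi(r,y)+c(s-r)+k\int_0^{s-r}\big(e^{\theta u}p(y)-1\big)du .
\]
On $[t,s]\times\R^d$,
\[
\Hc\psi\le\Hc\phi-c-k\big(e^{\theta(s-r)}p-1\big)+k\big(e^{\theta(s-r)}-1\big)p
=\Hc\phi-c-k|y-x|^2\le0 .
\]
By \eqref{Ito}, for $t\le r\le r'\le s$, the inequality $w_n(r',\cdot)\le\psi(r',\cdot)$
thus implies $S_{r,r'}w_n(r',\cdot)\le\psi(r,\cdot)$. Take $n$ with $s\in\D_n$. Since
$w_n(s,\cdot)\le\psi(s,\cdot)$, backward induction along $\D_n$ gives
$w_n(t,x)\le\psi(t,x)$. Let $n\to\infty$, and use
$\int_0^{s-t}(e^{\theta u}-1)du\le\theta e^{\theta T}(s-t)^2$.
\end{proof}

\begin{Proposition}\label{Pw}
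The function $w$ is finite and continuous on $[0,T]\times\R^d$. It satisfies
$|w(t,x)|\le C(1+|x|)$, $w(t,\cdot)\in\Uc_t$, $w(T,\cdot)=g$, and
\begin{equation}\label{DP}
w(t,\cdot)\ge S_{t,s}w(s,\cdot)\qquad\text{for }t\le s,\ s\in\D.
\end{equation}
\end{Proposition}

\begin{proof}
Lemma \ref{Lup}, with $s=T$, $x=0$ and $\phi=C(1+|y|^2)\ge g$, bounds $w(t,0)$ from above
uniformly in $t$. From below, $w(t,0)\ge S_{t,T}g(0)\ge g(0)-\eps(0,T)$. Every
$w_n(t,\cdot)$ has the modulus $m_t$. So $w(t,\cdot)$ is finite, has the same modulus, and
grows at most linearly. For $s\in\D_n$, \eqref{sub} gives
$w_n(t,\cdot)\ge S_{t,s}w_n(s,\cdot)$, and \eqref{DP} follows by monotone convergence.

It remains to prove continuity in time. Let $|x|\le N$ and $t<s$ with $s\in\D$. By
\eqref{DP} and \eqref{sub},
\[
w(t,x)\ge w(s,x)-\eps(x,s-t).
\]
Given $\eta>0$, choose $k_\eta$ such that $m_0(\delta)\le\eta+k_\eta\delta^2$ for all
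$\delta\ge0$. The function $\phi(y)=w(s,x)+\eta+k_\eta|y-x|^2$ dominates $w(s,\cdot)$ and
satisfies $\Hc\phi\le C_{\eta,N}(1+|y-x|^2)$. By Lemma \ref{Lup},
\[
w(t,x)\le w(s,x)+\eta+C'_{\eta,N}(s-t).
\]
Hence $w(t,x)-w(s,x)\to0$ as $s-t\downarrow0$, uniformly over $s\in\D$ and $|x|\le N$. Any
two nearby times can be compared with a nearby point of $\D$ lying to the right of both.
This proves the claim.
\end{proof}

\subsection{Existence of the minimal solution}

The following lemma is the key step. It shows that the supremum over $a$ in $S_{r,s}$ can
be achieved, from any fixed starting point, by using two drifts in succession.

\begin{Lemma}\label{Lsteer}
Let $0<\delta<s-r$, and let $\varphi\in\Uc_s$ depend on $x$ only. Then, for every $(x,a)$,
\[
\sup_{\mu,\nu\in\Q^q}J^\mu_{r,r+\delta}J^\nu_{r+\delta,s}\varphi(x,a)
\ge S_{r,s}\varphi(x)-2\eps(x,\delta).
\]
\end{Lemma}

\begin{proof}
Fix $a'\in\R^q$ and $\nu\in\Q^q$, and put $\psi=J^\nu_{r+\delta,s}\varphi\in\Uc_{r+\delta}$.
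The function $\Gamma_\delta\psi(x,\cdot)$ is continuous, being the convolution of a bounded
Borel function with a Gaussian density. The points $a+\delta\mu$, $\mu\in\Q^q$, are dense in
$\R^q$. Using \eqref{short} twice, we get
\[
\sup_{\mu\in\Q^q}J^\mu_{r,r+\delta}\psi(x,a)
\ge\Gamma_\delta\psi(x,a'+\delta\nu)-\eps(x,\delta)
\ge J^\nu_{r,r+\delta}\psi(x,a')-2\eps(x,\delta).
\]
Since $J^\nu_{r,r+\delta}\psi=J^\nu_{r,s}\varphi$, it suffices to take the supremum over
$a'$ and $\nu$.
\end{proof}

\begin{Theorem}\label{Tmin}
Assume {\bf (HFC)} and {\bf (HBC)}. For every $(t,x,a)\in[0,T]\times\R^d\times\R^q$, the BSDE
\eqref{BSDE}--\eqref{cons} has a unique minimal solution, and its first component is
\[
Y_s^{t,x,a}=w(s,X_s^{t,x,a}),\qquad t\le s\le T.
\]
\end{Theorem}

\begin{proof}
Write $\P=\P^{t,a}$ and $\P^\nu=\P^{t,a,\nu}$.

\smallskip
\noindent\emph{Step 1. The process $Y_s=w(s,X_s)$ is part of a solution.}
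Let $\Sigma_s=Y_s+\int_t^sf_r\,dr$. By Proposition \ref{Pw} and \eqref{est1}, $\Sigma$ is
c\`adl\`ag and $\sup_s|\Sigma_s|$ is square integrable under each $\P^\nu$. For $\nu\in\Q^q$,
\eqref{Markov} and \eqref{DP} give $\E^\nu[\Sigma_s|\Fc_r]\le\Sigma_r$ whenever $t\le r\le s$
and $s\in\D$. By right-continuity and dominated convergence, $\Sigma$ is a
$\P^\nu$-supermartingale.

We apply the Doob--Meyer theorem under $\P$ in its $L^2$ form \cite[Chapter VII, \S1]{DM}. It
states that a c\`adl\`ag supermartingale with square integrable supremum can be written as
$\Sigma=\Sigma_t+M-K$, where $M$ is a square integrable martingale, $K$ is predictable,
c\`adl\`ag and nondecreasing, $M_t=K_t=0$ and $K_T\in L^2$. Theorem \ref{Trep} represents $M$ by
a triple $(Z,V,U)$. Since $Y_T=g(X_T)$, equation \eqref{BSDE} holds.

By Girsanov's theorem, $M-\int_t^\cdot\nu\cdot V_r\,dr$ is a $\P^\nu$-local martingale. So the
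predictable finite variation part of $\Sigma$ under $\P^\nu$ is
$\int_t^\cdot\nu\cdot V_r\,dr-K$. As $\Sigma$ is a $\P^\nu$-supermartingale, this process is
nonincreasing. Almost surely this holds for all $\nu\in\Q^q$ at once. A monotone function has a
finite derivative almost everywhere, so for almost every $s$
\[
\sup_{\nu\in\Q^q}\nu\cdot V_s\le\frac{dK_s}{ds}<\infty .
\]
This forces $V_s=0$, which is \eqref{cons}.

\smallskip
\noindent\emph{Step 2. Minimality.}
Let $(\bar Y,\bar Z,0,\bar U,\bar K)$ be any solution. The martingale
$\bar M=\int\bar Z\,dW+\iint\bar U\,d\tilde\pi$ and the density process $\Lambda^\nu$ are square
integrable under $\P$, and their covariation is zero. So $\bar M$ is a $\P^\nu$-martingale. Also
$\bar K_T$ is $\P^\nu$-integrable, by the Cauchy--Schwarz inequality. Hence
$\bar Y+\int_t^\cdot f_r\,dr=\bar Y_t+\bar M-\bar K$ is a $\P^\nu$-supermartingale. By
\eqref{Markov}, for $t\le r<s$ and $\varphi\in\Uc_s$,
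\begin{equation}\label{prop}
\bar Y_s\ge\varphi(X_s,R_s)\ \text{ a.s.}\quad\Longrightarrow\quad
\bar Y_r\ge J^\nu_{r,s}\varphi(X_r,R_r)\ \text{ a.s.}
\end{equation}
Suppose now that $\varphi$ depends on $x$ only and $\bar Y_s\ge\varphi(X_s)$. Let $0<\delta<s-r$.
Apply \eqref{prop} on $[r+\delta,s]$ with the drift $\nu$, then on $[r,r+\delta]$ with the drift
$\mu$. Taking the countable supremum and using Lemma \ref{Lsteer}, we obtain
\[
\bar Y_r\ge\sup_{\mu,\nu\in\Q^q}J^\mu_{r,r+\delta}J^\nu_{r+\delta,s}\varphi(X_r,R_r)
\ge S_{r,s}\varphi(X_r)-2\eps(X_r,\delta)\quad\text{a.s.}
\]
Letting $\delta\downarrow0$ along a sequence gives $\bar Y_r\ge S_{r,s}\varphi(X_r)$ a.s.
Starting from $\bar Y_T=g(X_T)$, backward induction along $\D_n$ yields $\bar Y_r\ge w_n(r,X_r)$
a.s., for every $r\in[t,T]$ and every $n$. Thus $\bar Y_r\ge Y_r$ a.s. By right-continuity, this
holds for all $r$ outside a single null set.
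\end{proof}

\section{Nonlinear Feynman--Kac formula}\label{S4}

So far no regularity of $\lambda$ in the control has been used. To connect the BSDE with
\eqref{HJB}, we assume the following.

\medskip
\noindent{\bf (H$\lambda'$)} For each $\phi\in C^{1,2}([0,T]\times\R^d)$, the map
$(t,x,\alpha)\mapsto\Lc^\alpha\phi(t,x)$ is continuous on $[0,T]\times\R^d\times A$.

\begin{Remark}\label{Rhyp}
This condition follows from assumption {\bf (H$\lambda$)} of \cite{CC}. To see this, split the
integral in $\Lc^\alpha\phi$ at $|e|=\delta$. Part (ii) of that assumption says that the integral
over $\{|e|\le\delta\}$ is continuous in $(t,x,\alpha)$. Part (iii) says that the integral over
$\{|e|>\delta\}$ is upper (resp.\ lower) semicontinuous in $(t,x,\alpha)$ and in the gradient
argument, along sequences on which $\phi$ converges, when $\phi$ is upper (resp.\ lower)
semicontinuous. A function in $C^{1,2}$ is both, and its gradient is continuous. We do not need
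part (i) of {\bf (H$\lambda$)}, the geometric assumption {\bf (H$A$)}, or the $C^2$ regularity of
$h$, all of which are imposed in \cite{CC}.
\end{Remark}

\begin{Definition}
A continuous function $u$ on $[0,T]\times\R^d$ is a \emph{viscosity solution} to \eqref{HJB} if
$u(T,\cdot)=g$ and the following holds for all $(t,x)\in[0,T)\times\R^d$ and
$\phi\in C^{1,2}([0,T]\times\R^d)$. If $u-\phi$ has a global minimum at $(t,x)$, then
$\Hc\phi(t,x)\le0$ (supersolution property). If it has a global maximum there, then
$\Hc\phi(t,x)\ge0$ (subsolution property).
\end{Definition}

In \cite{CC} these conditions are imposed on the semicontinuous envelopes of $u$, which coincide
with $u$ when $u$ is continuous. By Remark \ref{Rhyp}, our main result therefore contains
Theorem 4.1 of \cite{CC}.

\begin{Theorem}\label{Tmain}
Assume {\bf (HFC)}, {\bf (HBC)} and {\bf (H$\lambda'$)}. Then $v(t,x,a):=Y_t^{t,x,a}$ is
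deterministic and does not depend on $a\in\R^q$. The resulting function $v(t,x)$ is continuous on
$[0,T]\times\R^d$, has at most linear growth, and is a viscosity solution to \eqref{HJB}.
Moreover, $Y_s^{t,x,a}=v(s,X_s^{t,x,a})$ on $[t,T]$.
\end{Theorem}

\begin{proof}
Theorem \ref{Tmin} at $s=t$ gives $v(t,x,a)=w(t,x)$ for every $a\in\R^q$. In view of Proposition
\ref{Pw}, only the two viscosity inequalities remain to be proved.

Let $w-\phi$ have a global minimum or maximum at $(t,x)$, with $t<T$. After adding a constant,
$\phi(t,x)=w(t,x)$. We may also assume that $\phi\in\Tc$. Indeed, $\beta(x,\cdot,\cdot)$ is
bounded, so $\Hc^\alpha\phi(t,x)$ depends only on the values of $\phi$ on $[0,T]\times O$ for some
open ball $O$ centered at $x$. Take $\chi\in C_c^\infty(\R^d;[0,1])$ equal to $1$ on $O$, and $C$
with $|w(r,y)|\le C(1+|y|^2)$. Then replace $\phi$ by $\chi\phi\mp C(1-\chi)(1+|y|^2)$, with the
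minus sign for a minimum and the plus sign for a maximum.

\smallskip
\noindent\emph{Supersolution property.} Here $\phi\le w$. Let $a\in\R^q$ and $s\in\D$ with $s>t$.
From \eqref{DP}, with $\nu=0$, and \eqref{Ito},
\[
0\ge\frac1{s-t}\,\E^{t,a}\Big[\int_t^s\Hc^{I_r}\phi(r,X_r)\,dr\Big].
\]
The integrand is bounded by a multiple of $1+\sup_r|X_r|^2$. By {\bf (H$\lambda'$)}, it tends to
$\Hc^{h(a)}\phi(t,x)$ as $r\downarrow t$. Letting $s\downarrow t$ gives
$\Hc^{h(a)}\phi(t,x)\le0$. Since $h$ is onto $A$, we conclude that $\Hc\phi(t,x)\le0$.

\smallskip
\noindent\emph{Subsolution property.} Here $\phi\ge w$. Let $c>\Hc\phi(t,x)$. The function
$\Hc\phi$ is continuous, by {\bf (H$\lambda'$)} and the compactness of $A$, and it has at most
quadratic growth. So there are $\delta\in(0,T-t)$ and $k\ge0$ such that
$\Hc\phi(r,y)\le c+k|y-x|^2$ on $[t,t+\delta]\times\R^d$. For $s\in\D\cap(t,t+\delta]$, Lemma
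\ref{Lup} and $w(t,x)=\phi(t,x)$ give
\[
0\le c(s-t)+kC_x(s-t)^2 .
\]
Dividing by $s-t$ and letting $s\downarrow t$, we find $c\ge0$. Hence $\Hc\phi(t,x)\ge0$.
\end{proof}

\appendix

\section{Martingale representation}

We follow the classical argument by exponential martingales \cite[Chapter V, \S3]{RY}.

\begin{Theorem}\label{Trep}
Under $\P^{t,a}$, every square integrable $\F$-martingale $M$ has the form
\[
M_s=M_0+\int_0^sZ_r\,dW_r+\int_0^sV_r\,dB_r+\int_0^s\!\!\int_EU_r(e)\tilde\pi(dr,de),
\]
with predictable, square integrable $Z,V,U$. Moreover, $\Fc_s=\Fc_s^0$ up to null sets.
\end{Theorem}

\begin{proof}
Let $z\colon[0,T]\to\R^{d+q}$ be a step function, and let $\Ec_s^z$ be the stochastic exponential
of $\int z\,d(W,B)$. Let $\ell\ge0$ be a bounded Borel function on $(0,T]\times E$ that vanishes
for small $|e|$, uniformly in time. Put
\[
\pi_s(\ell)=\int_0^s\!\!\int_E\ell\,d\pi,\qquad
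\Theta_s=\int_0^s\!\!\int_E(1-e^{-\ell(r,e)})\lambda(I_r,de)dr,\qquad
N_s=\Ec_s^z\,e^{\Theta_s-\pi_s(\ell)} .
\]
The process $\Theta$ is bounded, and It\^o's formula gives
$dN=N_-\big(z\,d(W,B)+\int_E(e^{-\ell}-1)\,d\tilde\pi\big)$. So $N$ is a square integrable
martingale of the stated form.

Suppose that $\xi\in L^2(\Fc_T)$ is orthogonal to all the variables $N_T$. The variables
$\Ec_T^z$ are total in $L^2(\sigma(W,B))$, by \cite[Lemma V.3.1]{RY}, and $\Theta_T$ is
$\sigma(W,B)$-measurable. Hence $\E^{t,a}[\xi e^{-\pi_T(\ell)}\,|\,W,B]=0$ for every $\ell$. So
$\xi$ is orthogonal to all products $G(W,B)e^{-\pi_T(\ell)}$ with $G$ bounded and Borel. These
products are stable under multiplication and generate $\Fc_T^0$. By the monotone class theorem,
$\xi=0$.

The variables $N_T$ are therefore total in $L^2(\Fc_T)$. The representable variables form a closed
subspace, by the It\^o isometry, which proves the first assertion. The second holds because
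$\E^{t,a}[N_T|\Fc_s]=N_s$ is $\Fc_s^0$-measurable for each variable in this total family.
\end{proof}

\section{Markov property of $(X,R)$}\label{AppB}

We prove \eqref{Markov} and the measurability of $J^\nu_{r,s}\varphi$. Fix $t\le r<s$ and
$\nu\in\R^q$; the case $r=s$ is trivial. Let
\[
\vartheta_r=\big(W_{r\vee\cdot}-W_r,\ B_{r\vee\cdot}-B_r,\ \pi|_{(r,T]\times E}\big)
\]
be the noise after time $r$, and let $Q^{a'}$ be its law under $\P^{r,a',\nu}$. This law is Borel
in $a'$, because $\lambda$ is a kernel.

Under $\P^{t,a,\nu}$, given $(W,B)$, the restrictions of $\pi$ to the times before and after $r$
are independent Poisson measures. The intensity of the first is determined by $B$ on $[0,r]$. That
of the second is determined by $R_r$ and the increments of $B$ after $r$. The increments of $(W,B)$
after $r$ are independent of its path up to $r$. Consequently, the conditional law of
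$\vartheta_r$ given $\Fc_r^0$ is $Q^{R_r}$. By Theorem \ref{Trep}, the same is true given $\Fc_r$.

Next, divide $[r,s]$ into $n$ equal steps, and let $\tau(u)$ be the last grid point strictly before
$u$. Define the Euler scheme by $X^n_r=X_r$ and
\[
dX^n_u=b(X^n_{\tau(u)},I_{\tau(u)})du+\sigma(X^n_{\tau(u)},I_{\tau(u)})dW_u
+\int_{\{|e|>1/n\}}\beta(X^n_{\tau(u)},I_{\tau(u)},e)\tilde\pi(du,de).
\]
All these integrals are defined path by path. Hence
\[
\xi_n:=\int_r^sf(X^n_u,I_u)du+\varphi(X^n_s,R_s)=\Phi_n(X_r,R_r,\vartheta_r)
\]
for a Borel map $\Phi_n$ that does not depend on $(t,x,a)$. It follows that
\begin{equation}\label{jn}
\E^{t,a,\nu}[\xi_n|\Fc_r]=j_n(X_r,R_r),\qquad
j_n(x',a'):=\int\Phi_n(x',a',\cdot)\,dQ^{a'},
\end{equation}
and $j_n$ is Borel. By {\bf (HFC)}, the It\^o isometry and Gronwall's lemma,
$\sup_{r\le u\le s}\E^{t,a,\nu}[|X^n_u-X_u|^2]$ is at most
\[
C\,\E^{t,a,\nu}\int_r^s\Big(|X_{\tau(u)}-X_u|^2+|I_{\tau(u)}-I_u|^2
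+(1+|X_u|^2)\int_{\{|e|\le1/n\}}|e|^2\lambda(I_u,de)\Big)du .
\]
This tends to $0$ by dominated convergence. Since $f$ and $\varphi$ have concave moduli of
continuity in $x$, we get $\xi_n\to\int_r^sf_u\,du+\varphi(X_s,R_s)$ in $L^1(\P^{t,a,\nu})$. The
case $t=r$ shows that $j_n\to J^\nu_{r,s}\varphi$ pointwise, so this function is Borel. Passing to
the limit in \eqref{jn} gives \eqref{Markov}.\hfill$\Box$

\end{document}
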